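\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage{geometry}

\def\i{\mathrm i}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\1{\mathds{1}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\fdd}{\to_{f.d.d.}}
\newcommand{\toJ}{\to_{{\mathcal D}(J_1)}}
\newcommand{\toM}{\to_{{\mathcal D}(M_1)}}
\newcommand{\noi}{\noindent}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title{Partial sums of discrete-time trawl processes,\\ one lag at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doukhan, Jakubowski, Lopes and Surgailis showed that the normalized partial sums of a
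discrete-time trawl process with heights of order $j^{-\alpha}$, $1<\alpha<2$, converge to a
fractional Brownian motion or to an $\alpha$-stable L\'evy process, according to the type of the
seed. We give a short proof of this result. The partial sum is written as a series of random walks,
one for each lag. Doob's inequality for these walks gives the uniform error bounds, and each of the
two limits is identified by one application of the dominated convergence theorem. The proof yields
the stable limit in the $M_1$-topology without the association hypothesis of the original paper,
and the Brownian limit for short memory without moments of order higher than two.
\end{abstract}

\noi{\it Keywords:} trawl process, long memory, fractional Brownian motion, stable L\'evy process,
$M_1$-topology.\\
{\it AMS Classification subjects 2020:} 60F17, 60G10, 60G22, 60G52.

\section{Introduction}

This note concerns stationary sequences
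\begin{equation}\label{X}
X_k\ =\ \sum_{j=0}^\infty \gamma_{k-j}(a_j),\qquad k\in\Z,
\end{equation}
built from independent copies $\gamma_s$, $s\in\Z$, of a {\it seed process} $\gamma$ and from a
deterministic sequence $a_j\to0$, the {\it trawl}. Doukhan, Jakubowski, Lopes and Surgailis
\cite{DJLS} introduced them as discrete-time relatives of the trawl processes of \cite{BN,BLSV}.
In contrast with continuous time, the seed is not required to have independent increments.

The main result of \cite{DJLS} describes the sums $S_n=X_1+\dots+X_n$ when $a_j\sim c_0j^{-\alpha}$
with $1<\alpha<2$. If the seed scales at the origin like a Brownian motion, then
$n^{-(3-\alpha)/2}S_{[nt]}$ tends to a fractional Brownian motion (\cite{DJLS}, theorem~1). If the
seed is a counting process, then $n^{-1/\alpha}(S_{[nt]}-\E S_{[nt]})$ tends to an $\alpha$-stable
L\'evy process in finite-dimensional distributions (theorem~2), and in the $M_1$-topology when the
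jump times are associated (theorem~3). We prove these three theorems in full, including the
short-memory parts of the first. Theorem numbers and comparisons refer to the 2016 preprint; we have
not seen the journal version.

The arguments of \cite{DJLS} group the terms of $S_n$ by the seed they come from. We group them by
the lag $j$. Each lag then contributes an ordinary random walk, and Doob's inequality for these
walks (Lemma~\ref{max}) simplifies both scenarios.

In the stable scenario the lemma removes all jumps of the seed but the first. What remains is
governed by one random variable with a bounded density, and a change of variables gives the
limiting characteristic function. This replaces the tail estimates and the domain of attraction
theorem used in \cite{DJLS}. The same lemma shows that the centered sums cannot fall quickly, which
is all that the $M_1$-topology requires. Hence the theory of association and the functional limit
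theorem of Louhichi and Rio \cite{LR} are not needed, and neither is the association hypothesis.

In the Gaussian scenario one double integral over the lags gives the variance, and its majorant
gives Lyapunov's condition. The asymptotics of the covariance function are bypassed. The
short-memory statements reduce to the limit theorems for i.i.d.\ variables, without further Lyapunov
estimates or Rosenthal's inequality.

Several ingredients are borrowed. From \cite{DJLS} we keep the special role of the first jump, the
comparison with an i.i.d.\ sum, and the use of Lyapunov's theorem and a moment criterion for the
fractional Brownian limit. Summing martingale inequalities over lags goes back to McLeish \cite{McL}
and Hannan \cite{Han}, and the comparison with an i.i.d.\ sum is classical for linear processes, see
\cite{PS}. The role of monotonicity in $M_1$-convergence is familiar from Avram and Taqqu \cite{AT}
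and from Resnick and van den Berg \cite{RB}, who treated the closely related infinite source Poisson
model. Rescaling under the integral sign is the usual method for infinitely divisible models, see
\cite{KT,TT}. The later limit theorems for trawl processes in \cite{TT,PPSV,GM} assume an underlying
L\'evy basis, and so do not cover the general seeds considered here.

\section{Discrete-time trawl process and its lags}

\subsection{Decomposition into random walks}

The seed is assumed to have finite second moments. As in \cite{DJLS}, put
$$
\mu(u)=\E\gamma(u),\qquad \rho(u,v)=\cov(\gamma(u),\gamma(v)),\qquad g(u)=\rho(u,u).
$$
The hypotheses of each result below imply $\sum_j(|\mu(a_j)|+g(a_j))<\infty$. The terms of \eqref{X}
are independent, so this series and its subseries converge a.s.\ and in $L^2$, and $X$ is stationary.
We write $\N=\{0,1,\dots\}$, and $C$ for constants that do not depend on $n$ or on running variables.

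Lag $j$ contributes to $S_n$ through the seeds $\gamma_s$ with $s$ in the window
$I_j=\{1-j,\dots,n-j\}$. Thus
$$
\bar S_n\ :=\ S_n-\E S_n\ =\ \sum_{j=0}^\infty W_j(n),\qquad
W_j(n)\ =\ \sum_{k=1}^n\big(\gamma_{k-j}(a_j)-\mu(a_j)\big).
$$

\begin{lem}[Maximal inequality]\label{max}
For every $J\subset\N$,
$$
\E\max_{k\le n}\Big|\sum_{j\in J}W_j(k)\Big|\ \le\ 2\sqrt n\,\sum_{j\in J}\sqrt{g(a_j)}.
$$
\end{lem}

\noi{\it Proof.} $W_j$ is a centered random walk with step variance $g(a_j)$. Doob's inequality gives
$\E\max_{k\le n}W_j(k)^2\le4n\,g(a_j)$. Take square roots and add over $j\in J$. \hfill$\Box$

\medskip

Moving every window $I_j$ to $I_0$ turns $S_n$ into an i.i.d.\ sum. Indeed, whenever the series
$Z_s=\sum_{j}\gamma_s(a_j)$ converges in probability, the $Z_s$ are i.i.d.\ and
\begin{equation}\label{shift}
S_n-\sum_{s=1}^nZ_s\ =\ \sum_{j=0}^\infty\sum_{s\in\Z}d_j(s)\gamma_s(a_j),
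\qquad d_j=\1_{I_j}-\1_{I_0},\qquad \sum_{s\in\Z}|d_j(s)|=2(j\wedge n).
\end{equation}

\subsection{Variance of the partial sums}

The long-memory assumptions are
\begin{align}
a_j\ &\sim\ c_0j^{-\alpha} &&(j\to\infty),\qquad c_0\ne0,\quad 1<\alpha<2, \label{a}\\
\rho(u,v)\ &\sim\ |u|\wedge|v| &&(u,v\to0,\ uv>0). \label{rho}
\end{align}
Put
$$
H=\frac{3-\alpha}2,\qquad c_2=\frac{2|c_0|}{(\alpha-1)(2-\alpha)(3-\alpha)},\qquad
b_j=(1+j)^{-\alpha/2}.
$$

\begin{prop}\label{var}
Under \eqref{a} and \eqref{rho}, $\var(S_n)\sim c_2n^{2H}$. Moreover,
\begin{equation}\label{major}
\sum_{i,j\ge0}b_ib_j\,\#(I_i\cap I_j)\ \le\ Cn^{2H}.
\end{equation}
\end{prop}

\noi{\it Proof.} We have $\cov(W_i(n),W_j(n))=\rho(a_i,a_j)\,\#(I_i\cap I_j)$ and
$\#(I_i\cap I_j)=(n-|i-j|)_+$. Writing the sum over $i,j$ as an integral, we get
$$
\frac{\var(S_n)}{n^{2H}}\ =\ \int_0^\infty\!\!\int_0^\infty
n^\alpha\rho(a_{[nx]},a_{[ny]})\Big(1-\frac{|[nx]-[ny]|}n\Big)_+\d x\,\d y .
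$$
Since $|\rho(a_i,a_j)|\le\sqrt{g(a_i)g(a_j)}\le Cb_ib_j$ and $n^{\alpha/2}b_{[nx]}\le x^{-\alpha/2}$,
the integrand is dominated by $C(xy)^{-\alpha/2}\1(|x-y|<1)$. This function is integrable near the
origin because $\alpha<2$, and at infinity because $\alpha>1$. The same majorant applies with
$b_ib_j$ in place of $\rho(a_i,a_j)$, which proves \eqref{major}. By \eqref{a} and \eqref{rho} the
integrand tends to $|c_0|(x\vee y)^{-\alpha}(1-|x-y|)_+$. So the integral tends to
$$
2|c_0|\int_0^1(1-r)\int_r^\infty x^{-\alpha}\,\d x\,\d r\ =\ c_2. \eqno\Box
$$

\section{Partial sums limits}

We write $\fdd$ for convergence of finite-dimensional distributions, and $\toJ$, $\toM$ for weak
convergence in $D[0,1]$ with Skorohod's $J_1$- and $M_1$-topologies. Adding a process whose supremum
norm tends to zero in probability affects none of these. For $x\in D[0,1]$ and $h>0$ let
$$
w(x,h)=\sup_{|t-s|\le h}|x(t)-x(s)|,\qquad
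\omega(x,h)=\sup_{t_1<t_2<t_3\le t_1+h}{\rm dist}\big(x(t_2),[x(t_1),x(t_3)]\big),
$$
where $[p,q]$ is the segment with ends $p$ and $q$.

We use three standard criteria. Let $Y_n$ and $Y$ have paths in $D[0,1]$, let $Y$ be a.s.\
continuous at each fixed time, and let $Y_n\fdd Y$.
\begin{itemize}
\item[(A)] If $\E|Y_n(t_2)-Y_n(t_1)|\,|Y_n(t_3)-Y_n(t_2)|\le C(t_3-t_1)^\kappa$ for some $\kappa>1$,
all $n$ and all $t_1\le t_2\le t_3$, then $Y_n\toJ Y$ (\cite{Bil}, theorem~13.5).
\item[(B)] If $\lim_{h\to0}\limsup_n\P(w(Y_n,h)>\epsilon)=0$ for all $\epsilon>0$, then $Y_n\toJ Y$
(\cite{Bil}, \S\,13).
\item[(C)] If $\lim_{h\to0}\limsup_n\P(\omega(Y_n,h)>\epsilon)=0$ for all $\epsilon>0$, then
$Y_n\toM Y$ (\cite{Sko}, \S\,3.2; see also \cite{AT}).
\end{itemize}

\subsection{Gaussian scenario (centered seeds)}

Let $B_H$ be a fractional Brownian motion with $\E B_H^2(t)=t^{2H}$, and $B$ a standard Brownian
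motion.

\begin{theo}\label{gauss}
Let $\mu\equiv0$.
\begin{itemize}
\item[(i)] If \eqref{a} and \eqref{rho} hold and, for some $p>2$,
\begin{equation}\label{mom}
\E|\gamma(u)|^p\ =\ O(|u|^{p/2})\qquad(u\to0),
\end{equation}
then $n^{-H}S_{[nt]}\toJ\sqrt{c_2}\,B_H(t)$.
\item[(ii)] If $|\rho(u,v)|\le C(|u|\wedge|v|)$ for all $u,v$ and $\sum_jj|a_j|<\infty$, then
$n^{-1/2}S_{[nt]}\fdd\sigma B(t)$, where $\sigma^2=\sum_{k\in\Z}\cov(X_0,X_k)$. If also
$\sum_j|a_j|^{1/2}<\infty$, the convergence holds in the sense $\toJ$.
\end{itemize}
\end{theo}

\noi{\it Proof.} (i) By Lemma~\ref{max}, changing finitely many $a_j$ changes $S_k$, uniformly in
$k\le n$, by $O_\P(\sqrt n)=o_\P(n^H)$. In view of \eqref{mom} we may therefore assume that
$\|\gamma(a_j)\|_p\le Cb_j$ for all $j$.

Put $Y_n(t)=n^{-H}S_{[nt]}$. Stationarity gives
$2\cov(S_k,S_l)=\var(S_k)+\var(S_l)-\var(S_{|k-l|})$. So by Proposition~\ref{var} the covariances of
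$Y_n$ converge to those of $\sqrt{c_2}\,B_H$. A fixed linear combination of values of $Y_n$ on
$[0,1]$ has the form
$$
n^{-H}\sum_{k=1}^n\lambda_kX_k\ =\ n^{-H}\sum_{s\in\Z}\xi_s,\qquad
\xi_s=\sum_{j:\,s\in I_j}\lambda_{s+j}\gamma_s(a_j),\qquad|\lambda_k|\le C.
$$
The $\xi_s$ are independent and centered, and $\|\xi_s\|_p\le C\beta_s$ with
$\beta_s=\sum_{j:\,s\in I_j}b_j$. The sum defining $\beta_s$ has at most $n$ terms, so
$\beta_s\le\sum_{j<n}b_j\le Cn^{H-1/2}$. Also, $\sum_s\beta_s^2$ is the left side of \eqref{major}.
Hence
$$
n^{-pH}\sum_s\E|\xi_s|^p\ \le\ Cn^{-pH}\,n^{(p-2)(H-1/2)}\,n^{2H}\ =\ Cn^{1-p/2}\ \to\ 0 .
$$
Lyapunov's theorem (applied after dropping a tail of the series with negligible variance) and the
Cram\'er--Wold device give $Y_n\fdd\sqrt{c_2}\,B_H$.

By Proposition~\ref{var} and the Cauchy--Schwarz inequality, the expectation in (A) is at most
$C(([nt_3]-[nt_1])/n)^{2H}$, and it vanishes if $t_3-t_1<1/n$. So (A) applies with $\kappa=2H>1$.

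\smallskip

\noi(ii) Here $\sum_{i,j}|\rho(a_i,a_j)|\le C\sum_j(2j+1)|a_j|<\infty$. Hence the series $Z_s$
converges in $L^2$, with mean zero and variance $\sum_{i,j}\rho(a_i,a_j)$. This equals $\sigma^2$,
because $\cov(X_0,X_k)=\sum_j\rho(a_j,a_{j+|k|})$. By \eqref{shift} and dominated convergence,
$$
\E\Big(S_n-\sum_{s=1}^nZ_s\Big)^2=\sum_{i,j}\rho(a_i,a_j)\sum_sd_i(s)d_j(s)
\ \le\ 2\sum_{i,j}|\rho(a_i,a_j)|\,(j\wedge n)\ =\ o(n).
$$
The first claim now follows from the central limit theorem for the i.i.d.\ variables $Z_s$.

By Donsker's theorem each process $n^{-1/2}W_j([nt])$ satisfies the condition in (B), and so does
their sum over $j<m$ for fixed $m$. By Lemma~\ref{max} their sum over $j\ge m$ has expected supremum
norm at most $C\sum_{j\ge m}|a_j|^{1/2}$, which is arbitrarily small for large $m$. Thus (B) applies
to $n^{-1/2}S_{[nt]}$. \hfill$\Box$

\begin{Rem}
Part (i) is (\cite{DJLS}, theorem~1(i)) with $p=2+\delta$; the constant there must be read with
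$|c_0|$ if $c_0<0$. Part (ii) contains parts (ii) and (iii) of that theorem. Each of these assumes in
addition a moment of order $2+\delta$, and the summability of $|a_j|^{1/(2+\delta)}$ in (iii) implies
that of $|a_j|^{1/2}$.
\end{Rem}

\subsection{Stable scenario (counting seeds)}

Now let $\gamma(u)=\#\{i\ge1:\tau_i\le u\}$, $u\ge0$, with random jump times
$0<\tau_1\le\tau_2\le\dots\le\infty$. Suppose that
\begin{gather}
\tau_1\ \text{has a bounded density }\theta,\qquad\lim_{u\downarrow0}\theta(u)=1,\label{tau1}\\
\E\gamma(u)^2<\infty\quad(u>0),\qquad\E\gamma(u)^2\1(\tau_2\le u)=O(u^2)\quad(u\to0).\label{tau2}
\end{gather}
In particular, $\mu(u)\le\E\gamma(u)^2=O(u)$ as $u\to0$.

\begin{theo}\label{stable}
Let $a_j\ge0$ satisfy \eqref{a}, and let the seed satisfy \eqref{tau1} and \eqref{tau2}. Then
$$
Y_n(t)\ :=\ n^{-1/\alpha}\,(S_{[nt]}-\E S_{[nt]})\ \fdd\ L_\alpha(t),\qquad t\ge0,
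$$
and $Y_n\toM L_\alpha$. Here $L_\alpha$ is the L\'evy process with
$\E\e^{\i zL_\alpha(t)}=\e^{t\psi(z)}$,
\begin{equation}\label{psi}
\psi(z)\ =\ -|z|^\alpha\,\frac{c_0\Gamma(2-\alpha)}{1-\alpha}
\Big(\cos\frac{\pi\alpha}2-\i\,{\rm sgn}(z)\sin\frac{\pi\alpha}2\Big).
\end{equation}
\end{theo}

\noi{\it Proof.} {\it Reduction to one jump.} The seed $\gamma'(u)=\gamma(u)-\1(\tau_1\le u)$
satisfies $0\le\gamma'(u)\le\gamma(u)\1(\tau_2\le u)$. By \eqref{tau2},
$\|\gamma'(a_j)\|_2=O(a_j)$, which is summable. By Lemma~\ref{max} the contribution of $\gamma'$ to
$\bar S_k$ is $O_\P(\sqrt n)=o_\P(n^{1/\alpha})$, uniformly in $k\le n$. We may therefore assume that
$$
\gamma(u)=\1(\tau_1\le u),\qquad\text{so that}\qquad g(a_j)\le\mu(a_j)\le C(1+j)^{-\alpha}.
$$

{\it Finite-dimensional distributions.} The variables $Z_s$ have mean $\E X_0$, and \eqref{shift}
gives
$$
\E\Big|S_n-\sum_{s=1}^nZ_s\Big|\ \le\ 2\sum_j(j\wedge n)\mu(a_j)\ =\ O(n^{2-\alpha})\ =\ o(n^{1/\alpha}),
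$$
since $\alpha(2-\alpha)<1$. As the $Z_s$ are i.i.d., it remains to prove that, for each $z\in\R$,
\begin{equation}\label{goal}
n\log\E\exp\big\{\i zn^{-1/\alpha}(Z_1-\E Z_1)\big\}\ \to\ \psi(z).
\end{equation}

Now $Z_1$ is distributed as $A(\tau_1)$, where $A(u)=\#\{j:a_j\ge u\}$. The bound
$a_j\le C(1+j)^{-\alpha}$ gives $A(u)\le Cu^{-1/\alpha}$ for all $u>0$. For $c'<c_0<c''$, all but
finitely many $a_j$ lie between $c'j^{-\alpha}$ and $c''j^{-\alpha}$, so
$A(u)\sim(c_0/u)^{1/\alpha}$ as $u\to0$. Let $f(x)=\e^{\i zx}-1-\i zx$, and note that
$|f(x)|\le C(x\wedge x^2)$ for $x\ge0$. The substitution $u=v/n$ yields
$$
n\,\E f(n^{-1/\alpha}Z_1)\ =\ \int_0^\infty f\big(n^{-1/\alpha}A(v/n)\big)\,\theta(v/n)\,\d v
\ \to\ \int_0^\infty f\big((c_0/v)^{1/\alpha}\big)\,\d v,
$$
because the integrand is dominated by the integrable function $C(v^{-1/\alpha}\wedge v^{-2/\alpha})$.
The limit equals $\alpha c_0\int_0^\infty f(x)x^{-1-\alpha}\,\d x$. This is $\psi(z)$, by the formula
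$$
\int_0^\infty(\e^{\i x}-1-\i x)\,x^{-1-\alpha}\,\d x\ =\ \Gamma(-\alpha)\,\e^{-\i\pi\alpha/2}
$$
(\cite{Sato}, lemma~14.11). Thus
$$
\E\exp\{\i zn^{-1/\alpha}Z_1\}\ =\ 1+\i zn^{-1/\alpha}\,\E Z_1+\frac{\psi(z)+o(1)}n .
$$
Taking logarithms introduces an error $O(n^{-2/\alpha})=o(1/n)$, and \eqref{goal} follows.

\smallskip

{\it The $M_1$-topology.} If $x(t_2)$ lies below the segment $[x(t_1),x(t_3)]$, its distance from it
is at most $x(t_1)-x(t_2)$. If it lies above, the distance is at most $x(t_2)-x(t_3)$. Hence only
decreases of $x$ matter:
$$
\omega(x,h)\ \le\ \sup_{s\le t\le s+h}\big(x(s)-x(t)\big).
$$
Since $\gamma\ge0$, the walk $W_j$ decreases by at most $\mu(a_j)$ per step. We use this for the lags
$j\ge m$, and Lemma~\ref{max} for the lags $j<m$. For every $m\ge1$,
\begin{align*}
n^{1/\alpha}\,\E\,\omega(Y_n,h)\ &\le\ 2\,\E\max_{k\le n}\Big|\sum_{j<m}W_j(k)\Big|
+(nh+1)\sum_{j\ge m}\mu(a_j)\\
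&\le\ C\big(\sqrt n\,m^{1-\alpha/2}+(nh+1)\,m^{1-\alpha}\big).
\end{align*}
The choice $m=\lceil hn^{1/\alpha}\rceil$ gives
$$
\limsup_{n\to\infty}\E\,\omega(Y_n,h)\ \le\ C\big(h^{1-\alpha/2}+h^{2-\alpha}\big),
$$
with $C$ independent of $h$. The right side tends to zero with $h$, so (C) applies. \hfill$\Box$

\begin{Rem}
Theorem~\ref{stable} contains (\cite{DJLS}, theorems~2 and~3). Both of these assume in addition that
$\E\gamma(u)^{2+\delta}<\infty$ for some $\delta>2(\alpha-1)$, and the second also assumes that
$\tau_1,\tau_2,\dots$ are associated.
\end{Rem}

\begin{Rem}
The $M_1$-topology cannot be replaced by $J_1$, as was suspected in \cite{DJLS}. The largest jump of
$Y_n$ on $[0,1]$ is $n^{-1/\alpha}\max_{k\le n}|X_k-\E X_k|$, and its second moment is at most
$n^{1-2/\alpha}\var(X_0)\to0$. But the size of the largest jump is a $J_1$-continuous functional, and
$L_\alpha$ has jumps a.s.
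\end{Rem}

\begin{Ex}[Brownian and Poisson seeds]
Let $a_j\ge0$ satisfy \eqref{a}. A standard Brownian seed satisfies \eqref{mom}. A standard Poisson
seed satisfies \eqref{tau1} with $\theta(u)=\e^{-u}$, and \eqref{tau2} because
$\E\gamma(u)^2\1(\tau_2\le u)=u+u^2-u\e^{-u}$. Both seeds have $\rho(u,v)=u\wedge v$, so the two
trawl processes have the same covariances. The first falls under Theorem~\ref{gauss}(i) and the second
under Theorem~\ref{stable}. The proofs show that the limit is produced by the lags of order $n$ in the
first case, and by the lags of order $n^{1/\alpha}$ in the second.
\end{Ex}

\end{document}
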